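\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Mi}{\mathbf{M}^\infty}
\newcommand{\Mo}{\mathbf{M}^1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\allowdisplaybreaks
\title[Local sampling of operators with margins of optimal order]{Local sampling of bandlimited operators with a universal identifier and margins of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krahmer and Pfander showed that an operator whose Kohn-Nirenberg symbol is bandlimited to a compact set $M$ of area $|M|<1$ can be recovered on a time-frequency region, up to an error $\epsilon$, from its response to a localized test signal. Their test signal depends on $M$. It extends beyond the region by a margin that grows more slowly than every power of $1/\epsilon$.

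We show that the test signal can be chosen independently of $M$ and that a margin of order $\log(1/\epsilon)$ suffices, for regions of any shape and with noisy samples. We also prove a converse that applies to every test signal and every stable recovery method. For convex $M$ with delay spread $T$, the smallest possible margin in time is, up to absolute constants and as $\epsilon\to0$,
$$T\,\frac{\log(1/\epsilon)}{\log(1/|M|)}.$$

\noindent{\it Keywords.}\ Operator identification, Kohn-Nirenberg symbol, universal sampling, time-frequency localization, Gabor frames.

\noindent{\it 2020 Mathematics Subject Classification.}\ Primary 94A20, 41A25; Secondary 42C15, 47G30.
\end{abstract}
\maketitle

\section{Introduction}

A mobile communication channel delays and Doppler shifts the signals that pass through it. It is measured by transmitting a known test signal and recording the response. If the possible delays and Doppler shifts lie in a compact set $M$, then the channel is an operator whose Kohn-Nirenberg symbol is bandlimited to $M$. Kailath \cite{Kai} and Bello \cite{Bel} argued that the area of $M$ decides whether such a channel can be measured, with critical value one. Proofs were given by Kozek and Pfander \cite{KoP} and by Pfander and Walnut \cite{PW06}, and a sampling theory for operators was built on these results in \cite{Pfa,PW16}.

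The test signals in this theory are infinite periodic delta trains. Krahmer and Pfander \cite{KP} proved that no identifier can decay in time or in frequency. They also proved that a truncated and mollified delta train suffices if the operator is needed only on a region $S$ of the time-frequency plane and only up to an error $\epsilon$. The test signal must then cover $S$ with a margin $d(\epsilon)$, and they obtained $d(\epsilon)=o(\epsilon^{-1/k})$ for every $k$. We are not aware of a later improvement of this estimate or of any lower bound. Moreover, the delta train has to be adapted to $M$. The results of Heckel and B\"olcskei \cite{HB} and of Pfander and Walnut \cite{PW16} allow $M$ to be unknown, but require it to be compatible with a grid chosen in advance.

For bandlimited functions, both issues are well understood. Oversampling permits local reconstruction with exponentially small error; see \cite{HT,MXZ,KPT} and, for sharp rates, \cite{HZ}. Olevskii and Ulanovskii \cite{OU} and Matei and Meyer \cite{MM} constructed sampling sets that work for all compact spectra below a given measure. Lower bounds for prescribed sampling points do not settle the operator problem, however, because there the test signal can be an arbitrary distribution, designed for the given $M$, $S$ and $\epsilon$.

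In this paper we improve the local sampling theorem of \cite{KP} in three ways. First, we obtain one identifier that works for all compact sets $M$ of area less than one. Second, we show that it can be localized to any region $S$ with a margin of order $\log(1/\epsilon)$, and that the recovery is stable under noise. Third, we prove that this order cannot be improved by any test signal. For convex $M$ we also determine, up to absolute constants, how the best margin in time depends on $M$.

Section~\ref{sec:background} fixes notation and recalls earlier results, and Section~\ref{sec:results} contains our statements. The identifier is constructed in Section~\ref{sec:universal} and localized in Section~\ref{sec:local}. Sections~\ref{sec:upper} and~\ref{sec:lower} give the upper and lower bounds for convex sets.

\section{Background}\label{sec:background}

\subsection{Symbolic calculus}
We write $|M|$ for Lebesgue measure and set
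$$Q(r)=[-r,r]^2,\qquad S_r=S+Q(r)\quad\text{for }S\subseteq\R^2 .$$
The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$, and the spectrum of $f$ is the support of $\widehat f$. Pairings are antilinear in the second argument. For $z=(t,\nu)$ and $\zeta=(x,\xi)$, let $\pi(z)f=e^{2\pi i\nu(\cdot)}f(\cdot-t)$ and $e_\zeta(z)=e^{2\pi i(\nu x-t\xi)}$. Then
\begin{equation}\label{eq:comm}
\pi(\zeta)^*\pi(z)\pi(\zeta)=e_\zeta(z)\,\pi(z).
\end{equation}

Let $M\subset\R^2$ be compact. The \emph{operator Paley-Wiener space} $OPW(M)$ consists of the operators
$$Hf(x)=\int\sigma_H(x,\xi)\widehat f(\xi)e^{2\pi ix\xi}\,d\xi$$
whose \emph{Kohn-Nirenberg symbol} $\sigma_H$ is bounded and whose \emph{spreading function} $\eta_H$ is supported in $M$. Here $\eta_H$ is the distribution determined by either of the formulas
\begin{equation}\label{eq:spread}
\sigma_H(\zeta)=\eta_H(e_\zeta),\qquad \langle Hv,f\rangle=\eta_H\big(\langle\pi(\cdot)v,f\rangle\big),\quad v\in\Sch'(\R),\ f\in\Sch(\R).
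\end{equation}
It is a Banach space with the norm $\|\sigma_H\|_\infty$, which is equivalent to the operator norm on $L^2(\R)$ \cite[Theorem 4.1]{KP}. We put $t_0=\max\{|t|:(t,\nu)\in M\}$. By \eqref{eq:spread}, $H$ enlarges supports by at most $t_0$. If $P\in OPW(M')$, then $PH\in OPW(M+M')$ and
\begin{equation}\label{eq:comp}
\sigma_{PH}(x,\xi)=\eta_H\big((t,\nu)\mapsto e_{(x,\xi)}(t,\nu)\,\sigma_P(x,\xi+\nu)\big).
\end{equation}
Multiplying a smooth function $\phi$ by a cutoff and estimating the $L^1$ norm of the Fourier transform of the product gives
\begin{equation}\label{eq:order}
|\eta_H(e_\zeta\phi)|\le C\|\sigma_H\|_\infty\|\phi\|_{C^4(M_1)},\qquad\zeta\in\R^2 .
\end{equation}

Let $g_0(x)=2^{1/4}e^{-\pi x^2}$ and $Vf(z)=\langle f,\pi(z)g_0\rangle$. Then $V$ is an isometry from $L^2(\R)$ into $L^2(\R^2)$, $V^*V=I$ on $\Sch'(\R)$, and $|Vg_0(z)|=e^{-\pi|z|^2/2}$. The modulation spaces $\Mo$ and $\Mi$ have the norms $\|Vf\|_1$ and $\|Vf\|_\infty$. These norms are invariant under all $\pi(z)$, we have $|\langle v,f\rangle|\le\|v\|_{\Mi}\|f\|_{\Mo}$, and $\Mo$ embeds into $L^\infty$ \cite{Gro}. An operator $A$ whose symbol has bounded derivatives satisfies
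\begin{equation}\label{eq:sjo}
\|A\|_{L^2\to L^2}+\|A\|_{\Mi\to\Mi}\le C\max_{|j|\le3}\|\partial^j\sigma_A\|_\infty ,
\end{equation}
see \cite[Section 14.5]{Gro}. We also use Bernstein's inequality: a bounded function $F$ with spectrum in $[-b,b]$ is entire, and
\begin{equation}\label{eq:bern}
|F^{(k)}(z)|\le(2\pi b)^ke^{2\pi b|\im z|}\|F\|_{L^\infty(\R)} .
\end{equation}
In particular, for $A\in OPW(M)$ the right side of \eqref{eq:sjo} is at most $C\|\sigma_A\|_\infty$.

Finally, let $G(z)=e^{-|z|^2}$. From \eqref{eq:comm} and \eqref{eq:order}, applied to the Gaussian function $\phi=\langle\pi(\cdot)g_0,\pi(\zeta'-\zeta)g_0\rangle$, we get $|\langle H\pi(\zeta)g_0,\pi(\zeta')g_0\rangle|\le C\|\sigma_H\|_\infty G(\zeta'-\zeta)$. Hence, for $f\in\Mi$ and bounded $F$,
\begin{equation}\label{eq:envelope}
|V(Hf)|\le C\|\sigma_H\|_\infty\,G*|Vf|,\qquad |VV^*F|\le G*|F| .
\end{equation}

\subsection{Sampling in operator Paley-Wiener spaces}
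Identification by a periodic delta train reduces to linear independence in a finite Gabor system \cite{PW06,PW16}. We need the following theorem of Malikiosis.

\begin{theorem}[\cite{Mal}]\label{thm:mal}
Let $L\in\N$. For almost every $c\in\C^L$, any $L$ of the $L^2$ vectors $(e^{2\pi i\ell j/L}c_{j-k})_{j\in\Z/L\Z}$, $k,\ell\in\Z/L\Z$, are linearly independent.
\end{theorem}

Fix a lattice $\Lambda\subset\R^2$ and a pair of dual Gabor windows $g,\widetilde g\in\Sch(\R)$, that is,
\begin{equation}\label{eq:frame}
f=\sum_{\lambda\in\Lambda}\langle f,\pi(\lambda)g\rangle\,\pi(\lambda)\widetilde g
\end{equation}
for $f\in L^2(\R)$, and therefore for $f\in\Sch'(\R)$. The next definition is taken from \cite{KP}, where $g=\widetilde g$.

\begin{definition}
A function $f\in L^2(\R)$ is $\epsilon$-localized on $S\subseteq\R^2$ if
$$\sum_{\lambda\in\Lambda\setminus S}|\langle f,\pi(\lambda)g\rangle|^2\le\epsilon^2\sum_{\lambda\in\Lambda}|\langle f,\pi(\lambda)g\rangle|^2 .$$
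\end{definition}

In this notation, the local recovery results of Krahmer and Pfander can be summarized as follows.

\begin{theorem}[{\cite[Theorems 3.4 and 3.6]{KP}}]\label{thm:KP}
Let $M$ be compact with $|M|<1$, and let $g=\widetilde g$. There are a periodic delta train, depending on $M$, and a function $d$ with $d(\epsilon)=o(\epsilon^{-1/k})$ for all $k\in\N$, with the following property. Suppose that $S_{d(\epsilon)}\subseteq I_1\times I_2$. Let $v$ be the delta train, truncated to $I_1$ and mollified by a kernel whose Fourier transform is one on $I_2$. Then for $H\in OPW(M)$, the Gabor coefficients of $Hv$ determine an operator $\widetilde H$ such that $\|Hf-\widetilde Hf\|_2\le C\epsilon\|\sigma_H\|_\infty\|f\|_2$ whenever $f$ is $\epsilon$-localized on $S$.
\end{theorem}

\section{Main results}\label{sec:results}

\subsection{A universal identifier}
Our first result removes the dependence of the identifier on the bandlimiting set.

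\begin{theorem}\label{thm:universal}
There is a measure $w=\sum_qc_q\delta_q$, with $q$ ranging over the dyadic rationals and $\sup_x|w|([x,x+1])<\infty$, that has the following property. For every compact $M$ with $|M|<1$ and every $\delta>0$ there is a bounded linear map $R:\Mi\to OPW(M_\delta)$ such that
$$R(Hw)=H,\qquad H\in OPW(M).$$
In particular, $\|Hw\|_{\Mi}$ and $\|\sigma_H\|_\infty$ are equivalent norms on $OPW(M)$.
\end{theorem}

We fix such a $w$ and scale it so that $\|\one_Iw\|_{\Mi}\le1$ for all intervals $I\subseteq\R$.

Applied to differences, the theorem shows that $Hw$ determines $H$ among all bounded operators whose spreading support is compact and of area less than $1/2$. Unlike in \cite{HB,PW16}, no condition on the diameter or the shape of the support is needed. The map $R$ and its norm do depend on $M$.

\subsection{Local sampling of operators}
We now localize $w$. Fix $\chi_0\in C_c^\infty(-1,1)$ with $\chi_0=1$ on $[-\frac12,\frac12]$. For $0<\epsilon<\frac12$ set
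$$s=\sqrt{2\log(1/\epsilon)},\qquad g_\epsilon=\chi_0(\cdot/s)\,g_0 .$$
Given a closed set $S\subseteq\R^2$ and a margin $d\ge s$, our test signal is
\begin{equation}\label{eq:probe}
v=\int_{S_{d-s}}Vw(z)\,\pi(z)g_\epsilon\,dz .
\end{equation}
It is supported in the projection of $S_d$ to the time axis, and $v\in C_c^\infty(\R)$ if $S$ is bounded. We will see that $\|v\|_{\Mi}\le C$ and that $|Vv|\le C\epsilon$ outside $S_d$.

The frame enters the margin only through the number
$$\rho(\epsilon)=\min\big\{\rho\ge0:\ |V\widetilde g(z)|\le\epsilon(1+|z|)^{-3}\text{ for all }z\notin Q(\rho)\big\}.$$

\begin{theorem}\label{thm:local}
Let $M$ be compact and let $\delta>0$ satisfy $|M_\delta|<1$. There are $C,\epsilon_0>0$, depending only on $M$, $\delta$, $w$ and the frame, such that the following holds. Let $0<\epsilon<\epsilon_0$, let $S\subseteq\R^2$ be closed, let
\begin{equation}\label{eq:margin}
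d\ge\frac1{\pi\delta}\log\frac1\epsilon+2\rho(\epsilon),
\end{equation}
and define $v$ by \eqref{eq:probe}. There is a linear map $(y_\lambda)\mapsto\widetilde H$ from $\ell^\infty(\Lambda\cap S_d)$ to $OPW(M_{2\delta})$ such that, whenever $H\in OPW(M)$ satisfies
$$\|\sigma_H\|_\infty\le\mu\qquad\text{and}\qquad|y_\lambda-\langle Hv,\pi(\lambda)g\rangle|\le\vartheta,\quad\lambda\in\Lambda\cap S_d,$$
we have
$$\sup_S|\sigma_H-\sigma_{\widetilde H}|\le C(\epsilon\mu+\vartheta)\qquad\text{and}\qquad\|Hf-\widetilde Hf\|_2\le C(\epsilon\mu+\vartheta)\|f\|_2$$
for all $f$ that are $\epsilon$-localized on $S$.
\end{theorem}

Every Schwartz window satisfies $\rho(\epsilon)=o(\epsilon^{-1/k})$ for all $k$, so \eqref{eq:margin} always gives the rate of Theorem~\ref{thm:KP}. If $V\widetilde g$ decays exponentially, the margin is $O(\log(1/\epsilon))$. For $g=g_0$ and any lattice of density greater than one, there is a dual window with $|V\widetilde g(z)|\le Ce^{-c|z|^2}$ \cite[Section 4]{GL}. Then $\rho(\epsilon)=O(\sqrt{\log(1/\epsilon)})$. Applying the theorem with a slightly larger $\delta$, we see that in this case a margin $d$ gives the error
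$$C\big(e^{-\pi\delta d}\mu+\vartheta\big).$$

\subsection{The optimal margin}
To compare all test signals and all recovery methods, we use the following notion.

\begin{definition}
Let $0<\epsilon<1\le K$. A distribution $v$ with $\|v\|_{\Mi}\le1$ is an $(\epsilon,K)$-probe for $OPW(M)$ on $S$ if
\begin{equation}\label{eq:def}
\sup_S|\sigma_H|\le K\|Hv\|_{\Mi}+\epsilon\|\sigma_H\|_\infty,\qquad H\in OPW(M).
\end{equation}
The optimal margin in time, $d_M(\epsilon,K)$, is the infimum of all $d>0$ such that for any compact intervals $I_1,I_2$, single points included, there is an $(\epsilon,K)$-probe on $I_1\times I_2$ supported in $I_1+[-d,d]$.
\end{definition}

Condition \eqref{eq:def} is necessary for stable local recovery. Suppose that some method, linear or not, receives bounds $\mu\ge\|\sigma_H\|_\infty$ and $\vartheta$ together with data $y$ such that $\|y-Hv\|_{\Mi}\le\vartheta$, and returns $\sigma_H$ on $S$ with error at most $\epsilon\mu+K\vartheta$. For $\vartheta=\|Hv\|_{\Mi}$, the data $y=0$ are admissible for both $H$ and $-H$. This gives \eqref{eq:def}.

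\begin{theorem}\label{thm:sharp}
Let $M$ be compact and convex with $0<|M|<1$, and let $T$ be the length of its projection to the $t$-axis. There is $K_0=K_0(M)$ such that, if $K=K(\epsilon)\ge K_0$ and $\log K=o(\log(1/\epsilon))$, then as $\epsilon\to0$
$$\Big(\frac1{2\pi^2}-o(1)\Big)\frac{T\log(1/\epsilon)}{\log(1/|M|)}\ \le\ d_M(\epsilon,K)\ \le\ \big(32+o(1)\big)\frac{T\log(1/\epsilon)}{\log(1/|M|)} .$$
The upper bound is achieved by restrictions of $w$ to intervals.
\end{theorem}

Thus the margin grows like $1/(1-|M|)$ near the critical area, while a small area helps only logarithmically. We do not determine the exact constant.

Since $d_M$ increases with $M$, the order $\log(1/\epsilon)$ in Theorem~\ref{thm:local} is optimal for every $M$ with an interior point. For squares $M=Q(a)$ with $\frac12\le|M|<1$ we can take $\delta=(1-2a)/3$, and then the first term of \eqref{eq:margin} is optimal up to an absolute factor. For the Gaussian window, the lower bound also holds when the error is measured on $\epsilon$-localized functions; see Remark~\ref{rem:operator}.

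\section{Operator identification using a single identifier}\label{sec:universal}

For $n\in\N$, let $\mathcal W_n$ be the space of delta trains $u=\sum_kc_k\delta_{k/n}$ with $n^2$-periodic weights. Such a $u$ satisfies $\pi(\lambda)u=u$ for $\lambda\in n\Z^2$. The operators $\pi(\gamma)$, $\gamma\in n^{-1}\Z^2$, act on the weights as the finite time-frequency shifts of Theorem~\ref{thm:mal}, with $L=n^2$.

The next lemma is a version of the identification theorems in \cite{PW06,Pfa,PW16}. We include a proof because we need it for the spaces $\mathcal W_n$ and with a linear left inverse.

\begin{lemma}\label{lem:periodic}
Let $M$ be compact with $|M|<1$. For all large $n$ and almost every $u\in\mathcal W_n$, there is a bounded linear map $R:\Mi\to OPW(M_1)$ with $R(Hu)=H$ for all $H\in OPW(M)$.
\end{lemma}

\begin{proof}
Take $n$ larger than the diameter of $M$ and so large that $|M_{1/n}|<1$. Let the weights of $u$ be as in Theorem~\ref{thm:mal}. For $f\in\Sch(\R)$ put $A_f(z)=\langle\pi(z)u,f\rangle$. By \eqref{eq:comm},
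\begin{equation}\label{eq:module}
A_{\pi(\lambda)f}=e_\lambda A_f,\qquad\lambda\in n\Z^2 .
\end{equation}
We construct $f_\zeta\in\Sch(\R)$ with $A_{f_\zeta}=e_\zeta$ near $M$ and $\sup_\zeta\|f_\zeta\|_{\Mo}<\infty$.

For $a\in\R^2$ let $\Gamma_a=\{\gamma\in n^{-1}\Z^2:a+\gamma\in M\}$. The open squares of side $1/n$ centered at the points $a+\gamma$, $\gamma\in\Gamma_a$, are disjoint and lie in $M_{1/n}$. So $\Gamma_a$ has fewer than $n^2$ elements, and these are distinct modulo $n\Z^2$. By Theorem~\ref{thm:mal}, the distributions $\pi(a+\gamma)u$, $\gamma\in\Gamma_a$, are linearly independent. Choose $f_{a,\gamma}\in\Sch(\R)$ biorthogonal to them. There is an open disc $O_a$ about $a$, of radius less than $1/(2n)$, such that
\begin{itemize}
\item the matrix $\big(A_{f_{a,\gamma}}(z+\gamma')\big)_{\gamma,\gamma'\in\Gamma_a}$ is invertible for $z\in O_a$, and
\item $\overline{O_a}+\gamma$ does not meet $M$ if $\gamma\in n^{-1}\Z^2\setminus\Gamma_a$.
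\end{itemize}
Finitely many of these discs cover the torus $\R^2/n^{-1}\Z^2$. Let $(\theta_a)$ be a smooth partition of unity on the torus subordinate to them. For $\zeta\in[0,n)^2$ and $z\in O_a$, solve
$$\sum_{\gamma\in\Gamma_a}b_{a,\gamma}(z)A_{f_{a,\gamma}}(z+\gamma')=\theta_a(z)e_\zeta(z+\gamma'),\qquad\gamma'\in\Gamma_a .$$
The functions $b_{a,\gamma}$ are smooth and compactly supported in $O_a$, and each of their derivatives is bounded uniformly in $\zeta$. Extend them $n^{-1}\Z^2$-periodically. Then $\sum_{a,\gamma}b_{a,\gamma}A_{f_{a,\gamma}}=e_\zeta$ outside the closed set $\bigcup_a\bigcup_{\gamma\notin\Gamma_a}(\overline{O_a}+\gamma)$, and hence near $M$.

Expand $b_{a,\gamma}=\sum_{\lambda\in n\Z^2}\widehat b_{a,\gamma}(\lambda)e_\lambda$. The coefficients decay rapidly, uniformly in $\zeta$. By \eqref{eq:module}, the function
$$f_\zeta=\sum_{a,\gamma,\lambda}\overline{\widehat b_{a,\gamma}(\lambda)}\,\pi(\lambda)f_{a,\gamma}$$
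has the required properties. The remaining $\zeta$ are covered by $f_{\zeta+\lambda}=\pi(\lambda)f_\zeta$, $\lambda\in n\Z^2$.

By \eqref{eq:spread}, $\sigma_H(\zeta)=\langle Hu,f_\zeta\rangle$ for $H\in OPW(M)$. The classical sampling theorem provides $\tau>0$ and $\Psi\in\Sch(\R^2)$, the symbol of an operator in $OPW(M_1)$, such that $\sigma_H=\sum_{\zeta\in\tau\Z^2}\sigma_H(\zeta)\Psi(\cdot-\zeta)$ for all $H\in OPW(M)$. Let $Ry$ be the operator with symbol $\sum_{\zeta\in\tau\Z^2}\langle y,f_\zeta\rangle\Psi(\cdot-\zeta)$.
\end{proof}

We now pass to a limit of periodic identifiers. This follows the idea of Olevskii and Ulanovskii \cite{OU}, who obtained universal sampling sets from successive small perturbations of periodic sets.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The measures with finite norm $\sup_x|u|([x,x+1])$ form a Banach space that embeds continuously into $\Mi$. Let $\mathcal X$ be the closure in this space of the increasing union $\bigcup_j\mathcal W_{2^j}$. Every element of $\mathcal X$ is carried by the dyadic rationals.

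For compact $M$ with $|M|<1$, let $\mathcal U(M)$ be the set of $u\in\mathcal X$ for which a map $R$ as in Lemma~\ref{lem:periodic} exists. By that lemma, $\mathcal U(M)$ is dense. It is also open. Indeed, let $u_0\in\mathcal U(M)$, with map $R_0$. If $u$ is close to $u_0$, then
$$E:OPW(M_1)\to OPW(M_1),\qquad EH=R_0\big(H(u-u_0)\big),$$
has norm less than one. For $H\in OPW(M)$ we have $R_0(Hu)=(I+E)H$, so $(I+E)^{-1}R_0$ is a suitable map for $u$.

There are countably many finite unions $D$ of closed dyadic squares with $|D|<1$. By Baire's theorem, some $w$ lies in all the sets $\mathcal U(D)$. Every compact $M$ with $|M|<1$ is contained in such a $D$. Take the map $R$ belonging to $D$ and multiply the spreading function of $Ry$ by a smooth function that is supported in $M_\delta$ and equals one near $M$. This convolves the symbol with a Schwartz function and leaves $OPW(M)$ fixed, so it gives the required map.
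\end{proof}

\section{Local reconstruction from discrete measurements}\label{sec:local}

If $P$ is an operator with small bandwidth, then $PH$ is still identified by $w$, and its response is $P(Hw)$. We choose $P$ close to the identity near $S$ and very small outside $S_d$. Then $PH$ approximates $H$ on $S$, and $P(Hw)$ can be computed from local data.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\emph{Step 1. Choice of auxiliary objects.}\quad
Choose $\delta<\delta'<\delta''<2\delta$ with $|M_{\delta''}|<1$. Theorem~\ref{thm:universal} for the set $M_{\delta''}$ gives a map $R:\Mi\to OPW(M_{2\delta})$. Put
$$\rho=\rho(\epsilon),\qquad r=\frac{\log(1/\epsilon)}{2\pi\delta'},\qquad a=\rho+2s .$$
For small $\epsilon$ we have $M_1\subseteq Q(s)$, and \eqref{eq:margin} implies
\begin{equation}\label{eq:room}
a+2r\le d-\rho-3s .
\end{equation}
The integral of $G$ over the complement of $Q(s)$ is at most $C\epsilon$. Hence, for $b\ge s$,
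\begin{equation}\label{eq:leak}
|F|\le B\text{ on }\R^2,\quad|F|\le B\epsilon\text{ on }S_b\quad\Longrightarrow\quad G*|F|\le CB\epsilon\text{ on }S_{b-s}.
\end{equation}

We use the continuous Dolph-Chebyshev window \cite{vdM}
$$m_r(x)=\frac{\cos\big(2\pi\delta'\sqrt{x^2-r^2}\big)}{\cosh(2\pi\delta'r)} .$$
It is entire of exponential type $2\pi\delta'$ and bounded by one on $\R$. Moreover, $|m_r(x)|\le2\epsilon$ for $|x|\ge r$, and $m_r\to1$ pointwise as $r\to\infty$. Fix $\psi\in\Sch(\R)$ with $\int\psi=1$ and spectrum in $[\delta'-\delta'',\delta''-\delta']$. Then $\int m_r\psi\to1$. For small $\epsilon$, the function $\psi_r=m_r\psi/\int m_r\psi$ therefore has spectrum in $[-\delta'',\delta'']$ and satisfies
$$\int\psi_r=1,\qquad\|\psi_r\|_1\le C,\qquad\int_{|x|>r}|\psi_r|\le C\epsilon .$$
It follows that $p=\one_{S_{a+r}}*(\psi_r\otimes\psi_r)$ satisfies
\begin{equation}\label{eq:p}
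|p|\le C,\qquad|1-p|\le C\epsilon\text{ on }S_a,\qquad|p|\le C\epsilon\text{ outside }S_{a+2r}.
\end{equation}
Let $P=V^*pV$ be the corresponding localization operator \cite{Dau}. Its symbol is $p*\sigma_0$, where $\sigma_0(x,\xi)=g_0(x)g_0(\xi)e^{-2\pi ix\xi}$ is the symbol of the projection onto $g_0$. Thus $P\in OPW(Q(\delta''))$. The reconstruction formula is
\begin{equation}\label{eq:rec}
\widetilde H=R(Py),\qquad y=\sum_{\lambda\in\Lambda\cap S_d}y_\lambda\,\pi(\lambda)\widetilde g .
\end{equation}
We estimate the two terms in $H-\widetilde H=(PH-\widetilde H)+(I-P)H$.

\medskip\noindent\emph{Step 2. Comparing $y$ with $Hw$.}\quad
The function $g_0-g_\epsilon$ vanishes on $[-s/2,s/2]$, and each of its Schwartz seminorms is $O(e^{-s^2/2})$. Hence $\|g_0-g_\epsilon\|_{\Mo}\le C\epsilon$, and
$$\|v-V^*(\one_{S_{d-s}}Vw)\|_{\Mi}\le\|w\|_{\Mi}\|g_0-g_\epsilon\|_{\Mo}\le C\epsilon .$$
By \eqref{eq:envelope}, we get $\|v\|_{\Mi}\le C$, $|Vv|\le C\epsilon$ outside $S_d$, and $|V(v-w)|\le C\epsilon$ on $S_{d-2s}$. Then \eqref{eq:envelope} and \eqref{eq:leak} give
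$$|V(Hv-Hw)|\le C\epsilon\mu\quad\text{on }S_{d-3s}.$$
Next, expand $Hv$ by \eqref{eq:frame}. Its coefficients are bounded by $C\mu$, so
$$|V(y-Hv)(z)|\le\vartheta\sum_{\lambda\in\Lambda}|V\widetilde g(z-\lambda)|+C\mu\sum_{\lambda\in\Lambda\setminus S_d}|V\widetilde g(z-\lambda)| .$$
By the definition of $\rho$, this is at most $C(\epsilon\mu+\vartheta)$ on $S_{d-\rho}$. In view of \eqref{eq:room}, $|V(y-Hw)|$ is at most $C(\epsilon\mu+\vartheta)$ on $S_{a+2r}$. It is at most $C(\mu+\vartheta)$ everywhere.

\medskip\noindent\emph{Step 3. Bounding $PH-\widetilde H$.}\quad
Since $PH\in OPW(M_{\delta''})$, we have $PH=R(PHw)$. Step 2 and \eqref{eq:p} give
$$\|\sigma_{PH}-\sigma_{\widetilde H}\|_\infty\le C\|P(Hw-y)\|_{\Mi}\le C\|p\,V(Hw-y)\|_\infty\le C(\epsilon\mu+\vartheta).$$
By \eqref{eq:sjo}, the same bound holds for the norm of $PH-\widetilde H$ on $L^2(\R)$.

\medskip\noindent\emph{Step 4. Bounding the symbol of $(I-P)H$.}\quad
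The symbol of $I-P$ is $(1-p)*\sigma_0$, and each derivative of $\sigma_0$ is bounded by a multiple of $G$. By \eqref{eq:p} and \eqref{eq:leak}, the derivatives of $\sigma_{I-P}$ of order at most four are bounded by $C\epsilon$ on $S_s$. Since $M_1\subseteq Q(s)$, it follows from \eqref{eq:comp} and \eqref{eq:order} that $|\sigma_{(I-P)H}|\le C\epsilon\mu$ on $S$.

\medskip\noindent\emph{Step 5. Bounding $(I-P)Hf$.}\quad
Let $f$ be $\epsilon$-localized on $S$ and put $c_\lambda=\langle f,\pi(\lambda)g\rangle$. For $z\notin S_\rho$, \eqref{eq:frame} gives
$$|Vf(z)|\le\sum_{\lambda\in\Lambda\cap S}\frac{\epsilon|c_\lambda|}{(1+|z-\lambda|)^3}+C\sum_{\lambda\in\Lambda\setminus S}\frac{|c_\lambda|}{(1+|z-\lambda|)^3}.$$
By Schur's test, $\|Vf\|_{L^2(\R^2\setminus S_\rho)}\le C\epsilon\|f\|_2$. In \eqref{eq:envelope}, split $|Vf|$ into its parts on and off $S_\rho$. Outside $S_a$, the first part is convolved only with the restriction of $G$ to the complement of $Q(s)$. Young's inequality therefore gives $\|V(Hf)\|_{L^2(\R^2\setminus S_a)}\le C\epsilon\mu\|f\|_2$. By \eqref{eq:p},
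$$\|(I-P)Hf\|_2\le\|(1-p)V(Hf)\|_2\le C\epsilon\mu\|f\|_2 .$$
Steps 3, 4 and 5 together prove the theorem.
\end{proof}

The proof uses only that $w\in\Mi$ and that $R$ exists. For a given $M$, it therefore applies to the periodic delta trains of Lemma~\ref{lem:periodic} as well, chosen for the set $M_{\delta''}$.

\section{Upper bounds for convex bandlimiting sets}\label{sec:upper}

From now on $M$ is compact and convex with area $\alpha>0$. We let $T$ be the length of its projection to the $t$-axis and $\Omega$ the length of its longest vertical chord. The chord length is a concave function of $t$, so
\begin{equation}\label{eq:convex}
T\Omega\le2\alpha .
\end{equation}
The upper boundary of $M$, lowered by $\Omega$, is a concave graph that lies below the convex lower boundary. Some line $\nu=\beta t+\nu_0-\Omega/2$ separates the two, and then $|\nu-\beta t-\nu_0|\le\Omega/2$ on $M$. Consequently, for $H\in OPW(M)$ and $\xi\in\R$, the function
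$$F_\xi(x)=e^{-2\pi i\nu_0x}\sigma_H(x,\xi+\beta x)$$
has spectrum in $[-\Omega/2,\Omega/2]$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}]
Constants in this proof depend only on $M$ and $w$. Let $k\in\N$ and $b>0$, put $d=b+t_0+3$, and let $v$ be the restriction of $w$ to $I_1+[-d,d]$. Let $H\in OPW(M)$ and $\mu=\|\sigma_H\|_\infty$. We bound $\sup_\xi|\sigma_H(x_0,\xi)|$ for $x_0\in I_1$. Translating $w$ does not change any constant, so we assume $x_0=0$.

\medskip\noindent\emph{Step 1. A weighted estimate.}\quad
Put $\delta=(1-\alpha)/(3T)$. The set $M+\{0\}\times[-\delta,\delta]$ has area $\alpha+2\delta T<1$. For real $x_1$ with $|x_1|<b$, we use the multiplier of Helms and Thomas \cite{HT},
$$m(z)=\Big(\frac{\sin(2\pi\delta(z-x_1)/k)}{2\pi\delta(z-x_1)/k}\Big)^k .$$
It has spectrum in $[-\delta,\delta]$, it is bounded by one on $\R$, and $m(x_1)=1$. Theorem~\ref{thm:universal} applies to the operator with symbol $m(x)\sigma_H(x,\xi)$ and gives
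$$\sup_\xi|\sigma_H(x_1,\xi)|\le C\|m\,Hw\|_{\Mi}.$$
Let $\chi$ be a smooth function supported in $[-b-2,b+2]$ and equal to one on $[-b-1,b+1]$, with derivatives bounded independently of $b$. Then $\chi Hw=\chi Hv$. We write $m\,Hw=m\chi\,Hv+(1-\chi)m\,Hw$ and apply \eqref{eq:sjo} to both terms:
$$\|m\,Hw\|_{\Mi}\le C\|Hv\|_{\Mi}+C\max_{|j|\le3}\ \sup_{|x|\ge b+1,\ \xi\in\R}|\partial^j(m\sigma_H)(x,\xi)| .$$
We have $m(x)\sigma_H(x,\xi)=e^{2\pi i\nu_0x}m(x)F_{\xi-\beta x}(x)$. For fixed $z$, the function $\xi\mapsto F_\xi(z)$ has spectrum in $[-t_0,t_0]$. So we can estimate the derivatives of $m(z)F_\xi(z)$ by \eqref{eq:bern} in $\xi$ and by Cauchy's inequality on unit discs in $z$. With $Z=\{z\in\C:|z|\ge b,\ |\im z|\le1\}$, we obtain
\begin{equation}\label{eq:weighted}
\sup_\xi|\sigma_H(x_1,\xi)|\le C\|Hv\|_{\Mi}+C\sup_{z\in Z,\ \xi\in\R}\Big(\frac k{2\pi\delta|z-x_1|}\Big)^k|F_\xi(z)| .
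\end{equation}

\medskip\noindent\emph{Step 2. The case $\alpha\ge10^{-4}$.}\quad
Take $x_1=0$ and $b=ek/(2\pi\delta)$. The last term of \eqref{eq:weighted} is at most $Ce^{-k}\mu$, which is at most $\epsilon\mu$ for some $k=\log(1/\epsilon)+O(1)$. Then
$$d=\frac{3e}{2\pi}\,\frac{T\log(1/\epsilon)}{1-\alpha}+O(1).$$
This suffices, because $\log(1/\alpha)\le10(1-\alpha)$ in this range.

\medskip\noindent\emph{Step 3. The case $\alpha<10^{-4}$.}\quad
Take $r=8Tk$ and $b=2r$, and let $X$ be the supremum of $|\sigma_H|$ on $[-r,r]\times\R$. Let $q$ be the Taylor polynomial of $F_\xi$ at $0$ of degree $k-1$. By \eqref{eq:bern},
$$|F_\xi(z)-q(z)|\le C\mu\,(e\pi\Omega|z|/k)^k,\qquad|\im z|\le1 .$$
The Bernstein-Walsh inequality for an interval gives $|q(z)|\le(3|z|/r)^k\max_{[-r,r]}|q|$ for $|z|\ge r$. Hence
$$|F_\xi(z)|\le(3|z|/r)^kX+C\mu\,(3e\pi\Omega|z|/k)^k,\qquad z\in Z .$$
For $|x_1|\le r$ and $z\in Z$ we have $|z-x_1|\ge|z|/2$. Since $\delta\ge1/(4T)$, the weight in \eqref{eq:weighted} is at most $(r/(2\pi|z|))^k$. Taking the supremum over $|x_1|\le r$, we find
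$$X\le C\|Hv\|_{\Mi}+C\,2^{-k}X+C\mu\,(12eT\Omega)^k .$$
For large $k$, the middle term is absorbed by the left side. By \eqref{eq:convex}, we have $12eT\Omega\le24e\alpha\le\sqrt\alpha$. So $X\le C\|Hv\|_{\Mi}+\epsilon\mu$ for some $k=2\log(1/\epsilon)/\log(1/\alpha)+O(1)$. As $d=16Tk+O(1)$, the proof is complete.
\end{proof}

\section{Lower bounds for arbitrary test signals}\label{sec:lower}

Kailath's argument \cite{Kai} compares the number of degrees of freedom of the channel with that of the response. We use a weighted form of this count. Each degree of freedom of the response contributes one simple pole to a determinant, and the maximum principle shows how many poles must lie near the origin. The weights are described by
$$\Phi(y)=\frac1\pi\int_0^y\log(1+x^{-2})\,dx=\frac1\pi\big(y\log(1+y^{-2})+2\arctan y\big),$$
which is an increasing bijection from $(0,\infty)$ onto $(0,1)$.

\begin{proposition}\label{prop:lower}
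Let $M'$ be a compact convex set of positive area in the interior of $M$, and let $0<\kappa<1$. Let $0<\epsilon<1\le K$ and $d>0$, and put $h=\log(1/\epsilon)/(2\pi\Omega)$. Suppose that for every $W>0$ there is an $(\epsilon,K)$-probe for $OPW(M)$ on $\{0\}\times[-W/2,W/2]$ supported in $[-d,d]$. Then
$$|M'|\le(1+5\kappa)\,\Phi\Big(\frac{d+t_0+1}{2h}\Big)+\frac{T\log(CK)}{2\pi h},$$
where $C$ depends only on $\kappa$.
\end{proposition}

\begin{proof}
In this proof, $C\ge1$ depends only on $\kappa$. Write
$$M'=\{(t,\nu):\ t_*\le t\le t_*+T',\ a(t)\le\nu\le a(t)+\omega(t)\},$$
so that $T'\le T$ and $\omega\le\Omega$. Let $n\in\N$ and $W=n/T'$, and let $v$ be a probe for this $W$. We will let $n\to\infty$ with $\epsilon$, $K$ and $d$ fixed.

\medskip\noindent\emph{Step 1. Duality.}\quad
Let $|\xi|\le W/2$ and consider the operators $H\in OPW(M)$ with smooth $\eta_H$. For these, $V(Hv)$ and $\sigma_H$ lie in $C_0(\R^2)$. By \eqref{eq:def} and the theorems of Hahn-Banach and Riesz, there is a measure $m_\xi$ of total variation at most $K$ such that
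$$\Big|\sigma_H(0,\xi)-\int V(Hv)\,dm_\xi\Big|\le\epsilon\|\sigma_H\|_\infty$$
for all such $H$. The integral equals $\langle Hv,f_\xi\rangle$, where $f_\xi=\int\pi(z)g_0\,d\overline{m_\xi}(z)$ and $\|f_\xi\|_{\Mo}\le2K$. Let $\eta_H\ge0$ have integral one and concentrate at a point. Then $\|\sigma_H\|_\infty\le1$, and in the limit
\begin{equation}\label{eq:dual}
|\langle\pi(t,\nu)v,f_\xi\rangle-e^{-2\pi it\xi}|\le\epsilon,\qquad(t,\nu)\in\operatorname{int}M .
\end{equation}

\medskip\noindent\emph{Step 2. Bandlimiting.}\quad
Choose $\varphi,\psi\in\Sch(\R)$ such that
\begin{align*}
\widehat\varphi&=1\text{ on }[-\tfrac12,\tfrac12],&\widehat\varphi&=0\text{ outside }[-\tfrac12-\kappa,\tfrac12+\kappa],\\
\widehat\psi&=1\text{ on }[-\tfrac12-2\kappa,\tfrac12+2\kappa],&\widehat\psi&=0\text{ outside }[-\tfrac12-3\kappa,\tfrac12+3\kappa].
\end{align*}
Set $u=W\varphi(W\cdot)*v\in\Sch(\R)$, $\phi_\xi=W\psi(W\cdot)*f_\xi$, and
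$$B_\xi(t,\nu)=\langle\pi(t,\nu)u,\phi_\xi\rangle=\int e^{2\pi i\nu x}u(x-t)\overline{\phi_\xi(x)}\,dx .$$
We have $\|u\|_{\Mi}\le C$ and $\|\phi_\xi\|_{\Mo}\le CK$, so $|B_\xi|\le CK$. Comparing spectra shows that $B_\xi(t,\nu)=0$ for $|\nu|\ge(1+4\kappa)W$, and that for $|\nu|\le\kappa W$
$$B_\xi(t,\nu)=\langle\pi(t,\nu)u,f_\xi\rangle=\int W\varphi(W\tau)\,\langle\pi(t+\tau,\nu)v,f_\xi\rangle\,d\tau .$$
The same averaging leaves $e^{-2\pi it\xi}$ unchanged, because $\widehat\varphi(\xi/W)=1$. Since $M'$ has positive distance from the boundary of $M$, \eqref{eq:dual} gives
$$|B_\xi(t,\nu)-e^{-2\pi it\xi}|\le\|\varphi\|_1\,\epsilon+o(1),\qquad(t,\nu)\in M',$$
as $n\to\infty$, uniformly in $t$, $\nu$, $\xi$ and $v$.

\medskip\noindent\emph{Step 3. Discretization.}\quad
Let $W'=(1+5\kappa)W$ and $x_j=(j+\frac12)/W'$. Poisson's formula gives
$$\frac1{W'}\sum_{j\in\Z}e^{2\pi i\nu x_j}u(x_j-t)\overline{\phi_\xi(x_j)}=\sum_{q\in\Z}(-1)^qB_\xi(t,\nu+qW').$$
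At most two terms on the right are nonzero. If $|\nu|\le\kappa W$, only $q=0$ contributes.

Since $v$ is supported in $[-d,d]$ and $\|v\|_{\Mi}\le1$, the number $|\langle v,f\rangle|$ is bounded by a constant depending on $d$ times the $C^2$ norm of $f$ on $[-d-\frac12,d+\frac12]$. Hence $u(x)=O(W^{-1}x^{-2})$ for $|x|\ge d+1$, uniformly in $v$. Also $\|\phi_\xi\|_\infty\le CK$. Put $d'=d+t_0+1$. For $|t|\le t_0$, the terms with $|x_j|>d'$ therefore contribute $o(1)$, uniformly in $t$, $\nu$, $\xi$ and $v$. So, for large $n$, the finite sum
$$\widetilde B_\xi(t,\nu)=\frac1{W'}\sum_{|x_j|\le d'}e^{2\pi i\nu x_j}u(x_j-t)\overline{\phi_\xi(x_j)}$$
satisfies
\begin{equation}\label{eq:two}
|\widetilde B_\xi(t,\nu)-e^{-2\pi it\xi}|\le\begin{cases}C\epsilon,&(t,\nu)\in M',\\ CK,&|t|\le t_0,\ \nu\in\R.\end{cases}
\end{equation}

\medskip\noindent\emph{Step 4. A determinant with simple poles.}\quad
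For $0\le k,\ell<n$ let $\tau_k=t_*+k/W$ and $\xi_\ell=-W/2+\ell/T'$. The matrix $U_{\ell k}=e^{-2\pi i\tau_k\xi_\ell}$ is the $n\times n$ Fourier matrix up to unimodular row and column factors. Hence $|\det U|=n^{n/2}$. For $\im z<0$ define
$$Y_{\ell k}(z)=2\pi iz\int_0^\infty\Big(U_{\ell k}-\widetilde B_{\xi_\ell}\big(\tau_k,a(\tau_k)+\nu\big)\Big)e^{-2\pi i\nu z}\,d\nu .$$
Integrating term by term, we get
$$Y_{\ell k}(z)=U_{\ell k}-\sum_{|x_j|\le d'}\frac z{z-x_j}\ \overline{\phi_{\xi_\ell}(x_j)}\cdot\frac{e^{2\pi ia(\tau_k)x_j}u(x_j-\tau_k)}{W'} .$$
Thus $Y$ is a rational matrix function that is bounded at infinity, and $Y(0)=U$. The coefficient of $z/(z-x_j)$ is a function of $\ell$ times a function of $k$, so it has rank at most one. It follows that
$$D(z)=\det Y(z)/\det U$$
has at most a simple pole at each $x_j$. It has no other poles, and $D(0)=1$.

On the line $\im z=-h$, we split the integral at $\nu=\omega(\tau_k)$ and use \eqref{eq:two}. Since $\epsilon=e^{-2\pi h\Omega}\le e^{-2\pi h\omega(\tau_k)}$, this gives
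$$|Y_{\ell k}(z)|\le CK\,\frac{|z|}h\,e^{-2\pi h\omega(\tau_k)} .$$
By Hadamard's inequality for the columns of $Y$,
\begin{equation}\label{eq:had}
|D(z)|\le\Big(\frac{CK|z|}h\Big)^n\exp\Big(-2\pi h\sum_k\omega(\tau_k)\Big),\qquad\im z=-h .
\end{equation}

\medskip\noindent\emph{Step 5. The maximum principle.}\quad
The rational function
$$E(z)=D(z)\Big(\frac h{z+2ih}\Big)^n\prod_{|x_j|\le d'}\frac{z-x_j}{z-x_j+2ih}$$
has no poles in the half-plane $\im z\ge-h$ and vanishes at infinity. On the boundary line we have $|z+2ih|=|z|$, and each factor of the product has modulus one. So \eqref{eq:had} implies
$$2^{-n}\prod_{|x_j|\le d'}\Big(1+\frac{4h^2}{x_j^2}\Big)^{-1/2}=|E(0)|\le(CK)^n\exp\Big(-2\pi h\sum_k\omega(\tau_k)\Big).$$
We take logarithms and divide by $W$:
$$\frac{2\pi h}W\sum_k\omega(\tau_k)\le T'\log(2CK)+\frac{1+5\kappa}{W'}\sum_{0<x_j\le d'}\log\Big(1+\frac{4h^2}{x_j^2}\Big).$$
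As $n\to\infty$, the left side tends to $2\pi h|M'|$. The last term is a midpoint Riemann sum of a monotone integrable function, and it tends to $(1+5\kappa)\,2\pi h\,\Phi(d'/(2h))$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
Apply Proposition~\ref{prop:lower} with $d=d_M(\epsilon,K)+1$. First let $\epsilon\to0$, using $\log K=o(h)$. Then let $\kappa\to0$ and $|M'|\to\alpha$. We obtain
\begin{equation}\label{eq:lower}
\liminf_{\epsilon\to0}\frac{d_M(\epsilon,K)}{\log(1/\epsilon)}\ge\frac{\Phi^{-1}(\alpha)}{\pi\Omega}.
\end{equation}
By \eqref{eq:convex}, it remains to show that $\Phi^{-1}(\alpha)\ge\alpha/(\pi\log(1/\alpha))$. This is equivalent to
$$\Theta(y):=\log\Phi(y)+\frac{\Phi(y)}{\pi y}\le0,\qquad y>0 .$$
Since $\Theta(y)\to0$ as $y\to\infty$, it suffices to prove $\Theta'\ge0$. With $y=\tan\theta$, this inequality reads
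$$2\theta\cot\theta+\frac{4\theta^2}{y^2\log(1+y^{-2})}\le\pi^2 .$$
We have $y^2\log(1+y^{-2})\ge\sin^2\theta$. Moreover, $\theta\cot\theta=1-\sum_{k\ge1}a_k\theta^{2k}$ with all $a_k>0$, and therefore
$$2\theta\cot\theta+\frac{4\theta^2}{\sin^2\theta}=6+\sum_{k\ge1}(8k-6)a_k\theta^{2k}.$$
This function increases on $(0,\pi/2]$ and equals $\pi^2$ at $\pi/2$.
\end{proof}

Proposition~\ref{prop:lower} does not assume $|M|<1$. For convex $M$ with $|M|\ge1$ and $\log K=o(\log(1/\epsilon))$, it shows that $d_M(\epsilon,K)/\log(1/\epsilon)\to\infty$. So for convex sets, a logarithmic margin is possible exactly when the area is less than one.

\begin{remark}\label{rem:operator}
Let $g=g_0$. The lower bound \eqref{eq:lower} remains true if, in the definition of $d_M$, condition \eqref{eq:def} is replaced by
$$\|Hf\|_2\le\big(K\|Hv\|_{\Mi}+\epsilon\|\sigma_H\|_\infty\big)\|f\|_2\quad\text{for all $f$ that are $\epsilon$-localized on $S$.}$$
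To see this, put $N=\lceil\log(1/\epsilon)\rceil$ and fix $\chi\in C_c^\infty(\R)$ equal to one on $[-t_0-2,t_0+2]$. The functions $f=\pi(0,\xi)\chi$, $|\xi|\le W/2$, are all $\epsilon$-localized on a compact rectangle with $I_1=[-C\sqrt N,C\sqrt N]$, where $C$ does not depend on $W$. They satisfy $|Hf|=|\sigma_H(\cdot,\xi)|$ on $[-1,1]$.

Let $q$ be the Taylor polynomial of $\sigma_H(\cdot,\xi)$ at $0$ of degree $N-1$. By \eqref{eq:bern}, it differs from $\sigma_H(\cdot,\xi)$ by at most $C\epsilon\|\sigma_H\|_\infty$ on $[-1,1]$. Expansion in Legendre polynomials gives $|q(0)|\le N\|q\|_{L^2[-1,1]}$. So the test signal for this rectangle is a $(CN\epsilon,CNK)$-probe on $\{0\}\times[-W/2,W/2]$, supported in $[-d-C\sqrt N,d+C\sqrt N]$. Proposition~\ref{prop:lower} applies to it, and these changes of the parameters do not affect the limit in \eqref{eq:lower}.
\end{remark}

\begin{thebibliography}{99}
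\bibitem{Bel} P.~A. Bello, \emph{Measurement of random time-variant linear channels}, IEEE Trans. Inform. Theory \textbf{15} (1969), 469--475.
\bibitem{Dau} I.~Daubechies, \emph{Time-frequency localization operators: a geometric phase space approach}, IEEE Trans. Inform. Theory \textbf{34} (1988), 605--612.
\bibitem{Gro} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.
\bibitem{GL} K.~Gr\"ochenig and Yu.~Lyubarskii, \emph{Gabor (super)frames with Hermite functions}, Math. Ann. \textbf{345} (2009), 267--286.
\bibitem{HB} R.~Heckel and H.~B\"olcskei, \emph{Identification of sparse linear operators}, IEEE Trans. Inform. Theory \textbf{59} (2013), 7985--8000.
\bibitem{HT} H.~D. Helms and J.~B. Thomas, \emph{Truncation error of sampling-theorem expansions}, Proc. IRE \textbf{50} (1962), 179--184.
\bibitem{HZ} W.~Huang and H.~Zhang, \emph{Sharp rates for optimal recovery of bandlimited functions from localized oversampling}, arXiv:2611.11461 (2026).
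\bibitem{Kai} T.~Kailath, \emph{Measurements on time-variant communication channels}, IRE Trans. Inform. Theory \textbf{8} (1962), 229--236.
\bibitem{KPT} M.~Kircheis, D.~Potts, and M.~Tasche, \emph{On regularized Shannon sampling formulas with localized sampling}, arXiv:2203.09973 (2022).
\bibitem{KoP} W.~Kozek and G.~E. Pfander, \emph{Identification of operators with bandlimited symbols}, SIAM J. Math. Anal. \textbf{37} (2005), 867--888.
\bibitem{KP} F.~Krahmer and G.~E. Pfander, \emph{Local sampling and approximation of operators with bandlimited Kohn-Nirenberg symbols}, Constr. Approx. \textbf{39} (2014), 541--572.
\bibitem{vdM} G.~J. van der Maas, \emph{A simplified calculation for Dolph-Tchebycheff arrays}, J. Appl. Phys. \textbf{25} (1954), 121--124.
\bibitem{Mal} R.-D. Malikiosis, \emph{A note on Gabor frames in finite dimensions}, Appl. Comput. Harmon. Anal. \textbf{38} (2015), 318--330.
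\bibitem{MM} B.~Matei and Y.~Meyer, \emph{Simple quasicrystals are sets of stable sampling}, Complex Var. Elliptic Equ. \textbf{55} (2010), 947--964.
\bibitem{MXZ} C.~A. Micchelli, Y.~Xu, and H.~Zhang, \emph{Optimal learning of bandlimited functions from localized sampling}, J. Complexity \textbf{25} (2009), 85--114.
\bibitem{OU} A.~Olevskii and A.~Ulanovskii, \emph{Universal sampling and interpolation of band-limited signals}, Geom. Funct. Anal. \textbf{18} (2008), 1029--1052.
\bibitem{Pfa} G.~E. Pfander, \emph{Sampling of operators}, J. Fourier Anal. Appl. \textbf{19} (2013), 612--650.
\bibitem{PW06} G.~E. Pfander and D.~F. Walnut, \emph{Measurement of time-variant linear channels}, IEEE Trans. Inform. Theory \textbf{52} (2006), 4808--4820.
\bibitem{PW16} G.~E. Pfander and D.~F. Walnut, \emph{Sampling and reconstruction of operators}, IEEE Trans. Inform. Theory \textbf{62} (2016), 435--458.
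\end{thebibliography}
\end{document}
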